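\documentclass[12pt,reqno]{amsart}

\usepackage{times}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\g}{\mathbb{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\real}{\operatorname{Re}}

\begin{document}

\title[A short proof of a central Khintchine inequality]{A short proof of the Khintchine inequality for central Fourier series on compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Youn proved a Khintchine inequality with operator coefficients for central Fourier series on compact quantum groups, for the exponents $p=2^k$. We give a short proof which applies the three lines inequality once, to one explicit function, and estimates only $L^\infty$- and $L^2$-norms. The proof covers every real $p\geq 4$ and improves the constant. At $p=4$ the new constant is best possible for the Drinfeld-Jimbo $q$-deformations, the free orthogonal quantum groups and the quantum automorphism groups.
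\end{abstract}

\maketitle

\section{Introduction}

Khintchine inequalities with operator coefficients bound the $L^p$-norm of a series by a square function of its coefficients. They go back to \cite{Lu86,LuPi91} for Rademacher variables, and their analogues for lacunary Fourier series were studied in \cite{Har99}. On a compact connected semisimple Lie group, no infinite family of irreducible characters satisfies such an inequality for $p\geq 3$, even with scalar coefficients \cite{GST82}. On $SU_q(2)$ with $0<q<1$, however, Wang found an infinite family that does for $p=4$ \cite{Wa17}.

Youn then showed that one can often take all the characters. For a compact quantum group $\g$, let $\chi_\alpha$, $n_\alpha$ and $d_\alpha$ be the character, the classical dimension and the quantum dimension of $\alpha\in\Irr(\g)$. His main result \cite[Theorem 3.2]{Yo24} is that
\begin{equation}\label{eq-youn}
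\Big\Vert\sum_{\alpha}x_\alpha\otimes\chi_\alpha\Big\Vert_{L^p(\g;S^p_n)}\leq K_p\,\Big\Vert\Big(\sum_\alpha x_\alpha^*x_\alpha\Big)^{\frac12}\Big\Vert_{S^p_n}
\end{equation}
for $p=2^k$ with $k\geq1$ and all finitely supported families $(x_\alpha)\subseteq M_n$, where
\begin{equation}\label{eq-K}
K_p=\bigg(\sum_{\alpha\in\Irr(\g)}\norm{\chi_\alpha}_\infty^{2-\frac4p}\Big(\frac{n_\alpha}{d_\alpha}\Big)^{\frac2p}\bigg)^{\frac12}\in[1,\infty].
\end{equation}

The purpose of this note is to give a simpler proof of \eqref{eq-youn}. In Section 3 we prove it for every real $p\geq4$, with $K_p$ replaced by
\begin{equation}\label{eq-C}
C_p=\bigg(\sum_{\alpha\in\Irr(\g)}\norm{\chi_\alpha}_\infty^{2}\Big(\frac{n_\alpha}{d_\alpha}\Big)^{\frac2{p-2}}\bigg)^{\frac12-\frac1p}\leq K_p.
\end{equation}
The remaining exponent $p=2$ of \eqref{eq-youn} is just the orthonormality of the characters.

The proof in \cite{Yo24} expands $f^*f$ in characters, where $f=\sum_\alpha x_\alpha\otimes\chi_\alpha$, and estimates the terms one by one in $L^{p/2}$. Its main ingredient is a bound for the $L^{p/2}$-norms of modular translates of the characters \cite[Lemma 3.1]{Yo24}. That bound is obtained by induction on $k$, using the trace and the H\"older inequality of the Haagerup $L^p$-spaces. We need no such lemma and no induction. Instead, we insert the whole series $f^*f$ into one analytic function on a strip. The triangle inequality bounds this function in $L^\infty$ on one edge, Pythagoras' theorem bounds it in $L^2$ on the other, and the result follows.

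Two ideas are kept from \cite{Yo24}: the passage to $f^*f$, which is classical for $\Lambda(4)$-sets \cite{Ru60}, and the description of its coefficients as compressions of multiplication operators. The $L^2$-identity \eqref{eq-L2} below appears in \cite[Corollary 2.6]{KrWa21} and is also the starting point of Youn's induction. Our analytic function is modelled on the usual interpolation proof of the Hausdorff-Young inequality for unbounded orthogonal systems, an inequality of Marcinkiewicz and Zygmund \cite{MaZy37}; see also \cite{St56,Ko84}. Analytic families built from the modular matrices are used for Hausdorff-Young inequalities on quantum groups in \cite{Yo25}.

In Section 4, which is not needed for the proof, we show that $C_4$ is the optimal constant for all the examples of \cite{Yo24}, and that $C_p$ can be finite when $K_p$ is not.

\section{Preliminaries}

\subsection{Compact quantum groups and characters}

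We follow the conventions of \cite{Yo24} and refer to \cite[Chapter 1]{NeTu13} for the basic theory. Let $h$ be the Haar state on $L^\infty(\g)$, and put $\la a,b\ra=h(b^*a)$ and $\norm{a}_2=\la a,a\ra^{1/2}$. For each $\alpha\in\Irr(\g)$, choose a unitary representative $(u^\alpha_{ij})_{i,j=1}^{n_\alpha}$ whose positive modular matrix $Q_\alpha$ is diagonal. Thus $d_\alpha=\tr(Q_\alpha)=\tr(Q_\alpha^{-1})$ and $\chi_\alpha=\sum_j u^\alpha_{jj}$. The elements $u^\alpha_{ij}$ form an orthogonal basis of $\Pol(\g)$, and
\begin{equation}\label{eq-schur}
\norm{u^\alpha_{ij}}_2^2=\frac{(Q_\alpha)_{ii}^{-1}}{d_\alpha},\qquad
\sigma_z(u^\alpha_{kl})=(Q_\alpha)_{kk}^{iz}(Q_\alpha)_{ll}^{iz}\,u^\alpha_{kl},
\end{equation}
where $\sigma$ is the modular group of $h$. Hence the elements $\sigma_{-iw}(\chi_\alpha)=\sum_j(Q_\alpha)_{jj}^{2w}u^\alpha_{jj}$ are orthogonal for distinct $\alpha$, and
\begin{equation}\label{eq-L2}
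\norm{\sigma_{-iw}(\chi_\alpha)}_2^2=\frac{n_\alpha}{d_\alpha}\qquad\text{if }\real w=\tfrac14 .
\end{equation}

The characters are orthonormal and span a $*$-algebra $\mathcal{A}$. Let $H$ be its closure in $L^2(\g)$. The involution permutes the characters, so it preserves the $L^2$-norm on $\mathcal A$. For $a\in\mathcal A$, this gives
\begin{equation}\label{eq-right}
\norm{a\chi_\beta}_2=\norm{\chi_\beta^*a^*}_2\leq\norm{\chi_\beta}_\infty\norm{a}_2 .
\end{equation}
So $R_\beta:a\mapsto a\chi_\beta$ extends to an operator on $H$ of norm at most $\norm{\chi_\beta}_\infty$.

\subsection{Noncommutative $L^p$-spaces}

Let $\M=M_n\otimes L^\infty(\g)$ and $\phi=\tr\otimes h$, where $\tr$ is the unnormalized trace. The modular group of $\phi$ is $\id\otimes\sigma_z$, which we also write as $\sigma_z$. As in \cite{Yo24}, we embed $\M$ in $\M_*$ by $a\mapsto\phi(\,\cdot\,a)$, and $L^p(\g;S^p_n)$ is the complex interpolation space
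\begin{equation}
L^p=(\M,\M_*)_{\frac1p}.
\end{equation}
Its norm is denoted by $\norm{\cdot}_p$. We use two general facts about these spaces.

(1) Let $D$ be the Haagerup density of $\phi$. Kosaki's theorem \cite[Section 9]{Ko84} says that $\norm{a}_p$ is the norm of $aD^{1/p}$ in the Haagerup $L^p$-space. In particular, $\norm{a}_2^2=\phi(a^*a)$. For $f\in M_n\otimes\Pol(\g)$ we have $|fD^{1/p}|^2=D^{1/p}f^*fD^{1/p}=\sigma_{-i/p}(f^*f)D^{2/p}$, and therefore
\begin{equation}\label{eq-square}
\norm{f}_p^2=\norm{\sigma_{-i/p}(f^*f)}_{p/2},\qquad 2\leq p<\infty.
\end{equation}

(2) Let $2\leq r<\infty$, and let $F(z)$ be a finite sum of terms $e^{bz}a$ with $b\in\mathbb R$ and $a\in\M$. Suppose that $\norm{F(z)}_\infty\leq A_0$ for $\real z=0$, and that $\norm{F(z)}_2\leq A_1$ for $\real z=r/2$, where $A_0,A_1>0$. The \emph{three lines inequality} states that
\begin{equation}\label{eq-three}
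\norm{F(1)}_r\leq A_0^{1-\frac2r}A_1^{\frac2r}.
\end{equation}
This is trivial for $r=2$. For $r>2$ and $\theta=2/r$, the reiteration theorem \cite[Theorem 4.6.1]{BeLo76} gives $L^r=(L^\infty,L^2)_\theta$ with equal norms. Then \eqref{eq-three} is the definition of the interpolation norm, applied to $e^{\epsilon(z^2-\theta^2)}A_0^{z-1}A_1^{-z}F(z/\theta)$ with $\epsilon\downarrow0$.

\section{The Khintchine inequality by a single interpolation}

Let $\g$ be any compact quantum group. Throughout this section we write $\lambda_\beta=n_\beta/d_\beta$.

\begin{theorem}\label{thm-main}
Let $4\leq p<\infty$, and let $f=\sum_\alpha x_\alpha\otimes\chi_\alpha$ be a finite sum with $x_\alpha\in M_n$. Then
\begin{equation}
\norm{f}_{L^p(\g;S^p_n)}\leq C_p\,\Big\Vert\Big(\sum_\alpha x_\alpha^*x_\alpha\Big)^{\frac12}\Big\Vert_{S^p_n},
\end{equation}
and $C_p\leq K_p$. In particular, \eqref{eq-youn} holds for $p=2^k$ with any $k\geq1$.
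\end{theorem}

\begin{proof}
Put
\begin{equation}
S=\Big(\sum_\alpha x_\alpha^*x_\alpha\Big)^{\frac12},\qquad s=\frac2{p-2},\qquad A=\sum_{\beta\in\Irr(\g)}\lambda_\beta^s\norm{\chi_\beta}_\infty^2,
\end{equation}
so that $C_p^2=A^{1-2/p}$. We may assume that $A<\infty$ and $\tr(S^p)=1$. All powers of $S$ are taken to be $0$ on $\ker S$.

Let $v_\alpha=x_\alpha S^{-1}$. Then $x_\alpha=v_\alpha S$ and $\sum_\alpha v_\alpha^*v_\alpha\leq1$, so $V\xi=\sum_\alpha v_\alpha\xi\otimes\chi_\alpha$ defines a contraction $V:\Comp^n\to\Comp^n\otimes H$. The coefficient of $\chi_\beta$ in $\chi_\alpha^*\chi_\gamma$ is $h(\chi_\beta^*\chi_\alpha^*\chi_\gamma)=\la R_\beta^*\chi_\gamma,\chi_\alpha\ra$. Thus we have a finite expansion
\begin{equation}
f^*f=\sum_\beta Sc_\beta S\otimes\chi_\beta,\qquad c_\beta=V^*(1\otimes R_\beta^*)V,
\end{equation}
and $\norm{c_\beta}\leq\norm{\chi_\beta}_\infty$ by \eqref{eq-right}. Now define
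\begin{equation}\label{eq-F}
F(z)=\sum_\beta\lambda_\beta^{s(1-z)}\;S^zc_\beta S^z\otimes\sigma_{-iz/p}(\chi_\beta),
\end{equation}
so that $F(1)=\sigma_{-i/p}(f^*f)$.

If $\real z=0$, then $S^z$ is a contraction and $\sigma_{-iz/p}$ is a $*$-automorphism. Hence
\begin{equation}
\norm{F(z)}_\infty\leq\sum_\beta\lambda_\beta^s\norm{c_\beta}\norm{\chi_\beta}_\infty\leq A.
\end{equation}

If $\real z=p/4$, then $\norm{S^zc_\beta S^z}_{S^2_n}\leq\norm{S^z}_{S^4_n}^2\norm{c_\beta}=\norm{c_\beta}$. The terms of \eqref{eq-F} are orthogonal, so \eqref{eq-L2} and the identity $2s(1-\frac p4)+1=s$ give
\begin{equation}
\norm{F(z)}_2^2\leq\sum_\beta\lambda_\beta^{2s(1-\frac p4)}\norm{c_\beta}^2\lambda_\beta\leq A.
\end{equation}

By \eqref{eq-square}, and by \eqref{eq-three} with $r=p/2$, we conclude that
\begin{equation}
\norm{f}_p^2=\norm{F(1)}_{p/2}\leq A^{1-\frac4p}A^{\frac2p}=C_p^2.
\end{equation}

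Finally, $t\mapsto t^{1-2/p}$ is subadditive and $s(1-\frac2p)=\frac2p$, so $C_p\leq K_p$. This proves \eqref{eq-youn} for $p\geq4$. For $p=2$, orthonormality gives $\norm{f}_2=\norm{S}_{S^2_n}$, and $K_2\geq1$.
\end{proof}

\begin{remark}
For a finite group $G$ we have $C_p=|G|^{\frac12-\frac1p}$, and equality holds in Theorem \ref{thm-main} for the indicator function of the identity. So for no $p\geq4$ can $C_p$ be lowered by a universal factor.
\end{remark}

\section{Main examples}

\subsection{Quantum groups with classical fusion rules}

Section 4 of \cite{Yo24} shows that $K_p<\infty$ for all $p>2$ in the non-Kac members of three families:
\begin{itemize}
\item the Drinfeld-Jimbo $q$-deformations $G_q$;
\item the free orthogonal quantum groups $O_F^+$, with $F\overline F=\pm1$;
\item the quantum automorphism groups $\g_{\mathrm{aut}}(B,\psi)$, with $\psi$ a $\delta$-form and $\dim B\geq4$.
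\end{itemize}
These have the fusion rules of $G$, $SU(2)$ and $SO(3)$, respectively \cite{NeTu13,Ba96,Ba02}. The following proposition therefore determines their best constant at $p=4$.

\begin{proposition}
Suppose that $\g$ has the same fusion rules as a compact group $G$. Then $C_4$ is the supremum of $\norm{f}_4$ over all $f\in\mathcal A$ with $\norm{f}_2=1$.
\end{proposition}

\begin{proof}
The supremum is at most $C_4$ by Theorem \ref{thm-main}. For the converse, let $\chi'_\beta$ be the character of $G$ corresponding to $\chi_\beta$. The map $\chi_\beta\mapsto\chi'_\beta$ extends to a $*$-isomorphism $a\mapsto a'$ from $\mathcal A$ onto the span of the characters of $G$, with $h(a)=\int_Ga'$. Both Haar states are faithful, so the formula $\norm{a}_\infty=\lim_k h((a^*a)^k)^{1/2k}$ shows that this map is isometric (compare \cite[Proposition 6.7]{Wa17}). In particular, $\norm{\chi_\beta}_\infty=\chi'_\beta(e)$. By \eqref{eq-square} and \eqref{eq-L2},
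\begin{equation}
\norm{f}_4^4=\sum_\beta\frac{n_\beta}{d_\beta}\,\Big|\int_G\overline{\chi'_\beta}\,|f'|^2\Big|^2,\qquad f\in\mathcal A.
\end{equation}
Choose $f$ with $\norm{f}_2=1$ so that $f'$ is close in $L^2(G)$ to the normalized indicator function of a small conjugation-invariant neighbourhood of $e$. For any prescribed finite set of indices $\beta$, this makes the integrals as close as we wish to $\chi'_\beta(e)$. Hence $\sup\norm{f}_4^4\geq\sum_\beta\frac{n_\beta}{d_\beta}\norm{\chi_\beta}_\infty^2=C_4^4$.
\end{proof}

For instance, the best constant at $p=4$ for $SU_q(2)$ with $0<q<1$ is
\begin{equation}
C_4=\bigg(\sum_{k=1}^\infty k^3\,\frac{q^{-1}-q}{q^{-k}-q^k}\bigg)^{\frac14}.
\end{equation}

\subsection{Infinite products}

Fix $p\geq4$ and let $s=\frac2{p-2}\leq 1$. Consider $\g=\prod_{j\geq2}SU_{q_j}(2)$ with $q_j=j^{-p/2}\leq\frac14$; see \cite{KrSo22} for infinite products. We claim that $C_p<\infty=K_p$.

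The irreducible representations of $\g$ are the exterior tensor products of irreducible representations of the factors, almost all of them trivial. The quantities $\norm{\chi_\alpha}_\infty$, $n_\alpha$ and $d_\alpha$ are multiplicative under this operation. The $k$-dimensional irreducible representation of $SU_q(2)$ satisfies $\norm{\chi_\alpha}_\infty=k$ and $q^{k-1}\leq n_\alpha/d_\alpha\leq kq^{k-1}$. So the sum in \eqref{eq-C} is at most
\begin{equation}
\prod_{j\geq2}\Big(1+q_j^s\sum_{k\geq2}k^34^{-(k-2)s}\Big),
\end{equation}
which is finite because $\sum_jq_j^s=\sum_jj^{-p/(p-2)}<\infty$. On the other hand, the fundamental representations of the factors alone give $K_p^2\geq\sum_jq_j^{2/p}=\sum_j j^{-1}=\infty$.

\end{document}
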